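\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ctd}{\operatorname{Ctd}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\autfun}{{\bf Aut}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Pianzola's theorem on\\ derivations of twisted forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove, directly from the definitions, Pianzola's
decomposition of the Lie algebra of derivations of an algebra obtained
by \'etale descent along a cocycle with constant coefficients. Over the
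ring of constants the cocycle and the derivations act on different
factors of a tensor product, and the theorem follows. The only property
of the trivializing extension that is needed is that it be formally
\'etale.
\end{abstract}

\section{Introduction}

A twisted loop algebra of a simple complex Lie algebra has two natural
rings of scalars. One is $\C$, over which it is infinite dimensional.
The other is its centroid $\C[t^{\pm1}]$, over which it has finite rank
and becomes untwisted once a root of $t$ is adjoined. Multiloop algebras
behave in the same way, with several variables in place of one. Their
derivations are among the ingredients from which extended affine Lie
algebras are built (see \cite{N} for a survey).

The two rings of scalars give rise to two Lie algebras of derivations,
and one would like to know how these differ. For untwisted algebras the
answer goes back to Block \cite{B} and to Benkart and Moody \cite{BM}.
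Fixed point subalgebras were treated in \cite{BM} and by Azam \cite{A}.
Pianzola \cite[Theorem 4.2]{P} then approached the question by descent.
Let $\cL_u\subset A\otimes_kR'$ be the form of $A\otimes_kR$ defined by
an \'etale covering $R\to R'$ and a cocycle $u$. He proved that if
$\cL_u$ has centroid $R$ and $u$ has constant coefficients, then
\[
\Der_k(\cL_u)\simeq\Der_R(\cL_u)\rtimes\Der_k(R).
\]
Neher and Pianzola \cite[Theorem 2.7]{NP} later obtained a direct sum
decomposition for derivations with values in a module. It holds under
different assumptions and makes no assertion about brackets, so it does
not contain this result.

The proof in \cite{P} is already brief, and it is the simplest earlier
proof known to us. A derivation $d$ of $R$ is extended to a derivation
$d'$ of $R'$, and $\id_A\otimes d'$ is restricted to $\cL_u$. We keep this
construction, which is Pianzola's, and simplify the reason why the
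restriction exists. In \cite{P} that takes three steps. First, the
extension theorem for \'etale maps is applied to three maps into
$R''=R'\otimes_RR'$, and the resulting derivations are shown to agree.
Next, the conjugate of $\id_A\otimes d''$ by $u$ is computed from an
expansion of $u^{-1}$. Finally, the commutation relation so obtained is
inserted in the descent equation.

In this note the first step is replaced by the product rule, so that the
only \'etale map that occurs is $R\to R'$. The other two steps are
replaced by a change of the ring over which one takes tensor products.
Over the ring of constants of $R''$, the descent equation has $u$ in the
left factor and the derivations act on the right factor, so there is no
commutation relation left to compute. The proof does not use the inverse
of $u$, the cocycle condition, flatness, finiteness, or any result of
descent theory.\footnote{The tools are classical. Lemma \ref{lift} is the
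usual argument with dual numbers. Formula (\ref{dpp}) is the usual
derivation of a tensor product of differential rings
\cite[\S3.1]{LT}; for descent in that setting see \cite[\S2]{MS}. The
underlying principle is that the solutions of a linear system with
constant coefficients are stable under differentiation.}

Sections \ref{scentroid} and \ref{sforms} set up the objects that appear
in the theorem, which is proved in \S\ref{smain}. In \S\ref{sloop} we
recall what it says about multiloop algebras.

\section{Derivations and the centroid}\label{scentroid}

We fix a commutative unital ring $k$, and write $k$-alg for the category
of commutative associative unital $k$-algebras. Let $R$ be an object of
$k$-alg and $\cL$ an $R$-algebra, by which we mean an $R$-module with an
$R$-bilinear product. The {\it centroid}
\[
\Ctd_k(\cL)=\{\chi\in\End_k(\cL):
\chi(xy)=\chi(x)y=x\chi(y)\ \text{for all}\ x,y\in\cL\}
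\]
contains the maps $\chi_r:x\mapsto rx$ for $r\in R$. By the Leibniz rule,
$[\delta,\chi]$ lies in the centroid whenever $\chi$ does and
$\delta\in\Der_k(\cL)$. Thus $\Der_k(\cL)$ acts on $\Ctd_k(\cL)$ by
derivations.

Suppose that $r\mapsto\chi_r$ is an isomorphism $R\to\Ctd_k(\cL)$. This
action is then a Lie algebra homomorphism
$\eta_\cL:\Der_k(\cL)\to\Der_k(R)$, defined by
$[\delta,\chi_r]=\chi_{\eta_\cL(\delta)(r)}$. In other words,
\begin{equation}\label{eta}
\eta_\cL(\delta)=d\iff
\delta(rx)=d(r)x+r\delta(x)\ \text{for all}\ r\in R,\ x\in\cL.
\end{equation}
The case $d=0$ reads $\ker\eta_\cL=\Der_R(\cL)$.

\section{\'Etale extensions and twisted forms}\label{sforms}

A morphism $f:R\to R'$ in $k$-alg is {\it formally \'etale} if, for every
commutative unital $R$-algebra $T$ and every ideal $I\subset T$ with
$I^2=0$, each $R$-algebra homomorphism $R'\to T/I$ has exactly one
lifting to $T$. An {\it \'etale} morphism is by definition a formally
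\'etale morphism of finite presentation \cite[17.1.1, 17.3.1]{EGA}.

\begin{lemma}\label{lift}
Let $f:R\to R'$ be formally \'etale. For each $d\in\Der_k(R)$ there is a
unique $d'\in\Der_k(R')$ extending $d$, in the sense that
$d'\circ f=f\circ d$. The map $d\mapsto d'$ is $R$-linear and preserves
brackets.
\end{lemma}

\begin{proof}
Make $T=R'[\eps]$, with $\eps^2=0$, an $R$-algebra by
$r\mapsto f(r)+\eps f(d(r))$. Then $T/\eps T=R'$ as $R$-algebras. A map
$s\mapsto s+\eps d'(s)$ from $R'$ to $T$ is an $R$-algebra homomorphism
exactly when $d'$ is a derivation extending $d$, and such a $d'$ is
$k$-linear because $d$ is. So the extensions of $d$ correspond to the
liftings of $\id_{R'}$, of which there is exactly one. The last assertion
follows from uniqueness, since $d_1'+rd_2'$ extends $d_1+rd_2$ and
$[d_1',d_2']$ extends $[d_1,d_2]$.
\end{proof}

Let $R''=R'\otimes_RR'$, and put $p_1(s)=s\otimes1$ and
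$p_2(s)=1\otimes s$. For $d\in\Der_k(R)$ the product rule
\begin{equation}\label{dpp}
d''(s\otimes t)=d'(s)\otimes t+s\otimes d'(t)
\end{equation}
defines a $k$-derivation of $R''$. It is well defined because replacing
$(s,t)$ by $(rs,t)$ or by $(s,rt)$ has the same effect on the right hand
side: it is multiplied by $r$, and $d(r)(s\otimes t)$ is added. As
$d'(1)=0$, we have\footnote{Since $s\otimes t=p_1(s)p_2(t)$, only one
derivation satisfies (\ref{pi}). Our $d''$ and $R''_0$ are therefore
those of \cite[\S4]{P}.}
\begin{equation}\label{pi}
d''\circ p_i=p_i\circ d'\qquad(i=1,2).
\end{equation}
The {\it ring of constants} is the $k$-subalgebra
\[
R''_0=\{c\in R'':d''(c)=0\ \text{for all}\ d\in\Der_k(R)\}.
\]
By the Leibniz rule every $d''$ is $R''_0$-linear.

Now let $A$ be any $k$-algebra. For $S$ in $k$-alg we write
$A_S=A\otimes_kS$, and $\autfun(A)(S)$ for the automorphism group of the
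$S$-algebra $A_S$. A morphism $S\to S_1$ induces the map
$v\mapsto v\otimes\id$ from $\autfun(A)(S)$ to $\autfun(A)(S_1)$, where
$A_{S_1}$ is identified with $A_S\otimes_SS_1$. Each
$u\in\autfun(A)(R'')$ defines an $R$-subalgebra
\[
\cL_u=\{x\in A_{R'}:u\big((\id_A\otimes p_1)(x)\big)=(\id_A\otimes p_2)(x)\}
\]
of $A_{R'}$. When $R\to R'$ is faithfully flat and $u$ is a cocycle, this
is the twisted form of $A_R$ corresponding to $u$.

\section{Derivations of forms with constant coefficients}\label{smain}

\begin{theorem}\label{main}
Let $A$ be a $k$-algebra, $R\to R'$ a formally \'etale morphism in
$k$-{\rm alg}, and $u\in\autfun(A)(R'')$. Suppose that

\smallskip
{\rm (i)} the canonical map $R\to\Ctd_k(\cL_u)$ is an isomorphism, and

{\rm (ii)} $u$ lies in the image of
$\autfun(A)(R''_0)\to\autfun(A)(R'')$.

\smallskip\noindent
Then $\rho(d)=(\id_A\otimes d')|_{\cL_u}$ defines a Lie algebra
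homomorphism $\rho:\Der_k(R)\to\Der_k(\cL_u)$ which is a section of
$\eta_{\cL_u}$, and
\[
\Der_k(\cL_u)=\Der_R(\cL_u)\rtimes\rho\big(\Der_k(R)\big).
\]
If $k\to R$ is \'etale, then $\Der_k(\cL_u)=\Der_R(\cL_u)$.
\end{theorem}

\begin{proof}
Put $C=R''_0$. By (ii), $u=v\otimes\id$ on $A_{R''}=A_C\otimes_CR''$ for
some $v\in\autfun(A)(C)$. Writing $a_C=a\otimes1\in A_C$, we see that
$\cL_u$ is the kernel of
\[
\Phi:A\otimes_kR'\to A_C\otimes_CR'',\qquad
a\otimes s\mapsto v(a_C)\otimes p_1(s)-a_C\otimes p_2(s).
\]
Being $C$-linear, $d''$ acts on the right factor of the target, and
(\ref{pi}) gives $\Phi\circ(\id\otimes d')=(\id\otimes d'')\circ\Phi$.
Hence $\id_A\otimes d'$ preserves $\ker\Phi=\cL_u$.

The map $d\mapsto\id_A\otimes d'\in\Der_k(A_{R'})$ is a Lie algebra
homomorphism by Lemma \ref{lift}, and therefore so is $\rho$. As $d'$
extends $d$, we have $\rho(d)(rx)=d(r)x+r\rho(d)(x)$ for $r\in R$ and
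$x\in\cL_u$. By (\ref{eta}) this says that $\eta_{\cL_u}(\rho(d))=d$.
Thus $\rho$ splits the homomorphism $\eta_{\cL_u}$, whose kernel is
$\Der_R(\cL_u)$, and this is the asserted decomposition. Finally, if
$k\to R$ is \'etale then $\Der_k(R)=0$ by Lemma \ref{lift}, because each
of its elements extends the zero derivation of $k$.
\end{proof}

\begin{remark}
Theorem 4.2 of \cite{P} is the case in which, moreover, $A$ is finitely
presented as a $k$-module, $k\to R$ is flat, $R\to R'$ is faithfully flat
and \'etale, and $u$ is a cocycle. The natural section constructed there
is the map $\rho$ above. These further assumptions remain useful when one
wants to check (i) in examples: under them, (i) holds whenever $A$ is
perfect and central \cite[Lemma 3.4]{P}.
\end{remark}

\begin{remark}
The hypothesis on $R\to R'$ served only to produce the homomorphism
$d\mapsto d'$. The decomposition therefore holds, with the same proof, for
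any $R\to R'$ equipped with a Lie algebra homomorphism
$\Der_k(R)\to\Der_k(R')$ that sends each derivation to an extension of it.
\end{remark}

\section{The case of multiloop algebras}\label{sloop}

We close with the application that motivated the theorem; it is taken
from \cite[\S5]{P}. Let $k$ be a field and $A$ a finite dimensional
perfect central $k$-algebra. Let $\sigma_1,\dots,\sigma_n$ be commuting
automorphisms of $A$ with $\sigma_j^{m_j}=1$, where $m_j$ is invertible in
$k$ and $k$ contains a primitive $m_j$-th root of unity $\xi_j$. The
extension
\[
R=k[t_1^{\pm1},\dots,t_n^{\pm1}]\ \subset\
R'=k[t_1^{\pm1/m_1},\dots,t_n^{\pm1/m_n}]
\]
is Galois with group $\Gamma=\prod_j\Z/m_j\Z$, so that
$R''\simeq\prod_\Gamma R'$. The family
$(\sigma_1^{-e_1}\cdots\sigma_n^{-e_n})_{{\bf e}\in\Gamma}$ is an element
of $\autfun(A)(\prod_\Gamma k)$. Its image $u$ in $\autfun(A)(R'')$ is the
cocycle that defines the multiloop algebra
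\[
\cL_u=\bigoplus_{{\bf i}\in\Z^n}
A_{\bf i}\otimes t_1^{i_1/m_1}\cdots t_n^{i_n/m_n},\qquad
A_{\bf i}=\{a\in A:\sigma_j(a)=\xi_j^{i_j}a\ \text{for all}\ j\}.
\]

Condition (i) holds by the result quoted after Theorem \ref{main}.
Condition (ii) holds because $\prod_\Gamma k$ is spanned by idempotents,
and every derivation of a commutative ring kills idempotents. The theorem
thus applies. The derivations $\partial_j=t_j\,\partial/\partial t_j$ form
an $R$-basis of $\Der_k(R)$, and on an element $x$ of the ${\bf i}$-th
summand of $\cL_u$ the section is given by
\[
\rho\Big(\sum_jr_j\partial_j\Big)(x)=\sum_j\frac{i_j}{m_j}\,r_jx
\qquad(r_j\in R).
\]

\begin{thebibliography}{EGA}

\bibitem[A]{A} S.~Azam, {\it Derivations of tensor product of algebras},
Comm. Algebra {\bf 36} (2008), 905--927; arXiv:math/0504368.

\bibitem[BM]{BM} G.~Benkart and R.~V.~Moody, {\it Derivations, central
extensions, and affine Lie algebras}, Algebras Groups Geom. {\bf 3}
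(1986), 456--492.

\bibitem[B]{B} R.~E.~Block, {\it Determination of the differentiably
simple rings with a minimal ideal}, Ann. of Math. (2) {\bf 90} (1969),
433--459.

\bibitem[EGA]{EGA} A.~Grothendieck (with J.~Dieudonn\'e),
{\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[LT]{LT} O.~Le\'on S\'anchez and M.~Tressl, {\it Differential Weil
descent}, arXiv:2003.02886.

\bibitem[MS]{MS} A.~Masuoka and Y.~Shimada, {\it Twisted forms of
differential Lie algebras over $\C(t)$ associated with complex simple Lie
algebras}, arXiv:1912.10705.

\bibitem[N]{N} E.~Neher, {\it Extended affine Lie algebras and other
generalizations of affine Lie algebras -- a survey}, arXiv:0805.3460.

\bibitem[NP]{NP} E.~Neher and A.~Pianzola, {\it \'Etale descent of
derivations}, Transform. Groups {\bf 18} (2013), 1189--1205;
arXiv:1307.1804.

\bibitem[P]{P} A.~Pianzola, {\it Derivations of certain algebras defined
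by \'etale descent}, Math. Z. {\bf 264} (2010), 485--495;
arXiv:0901.4755.

\end{thebibliography}

\end{document}
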